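\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\mut}{\mu_{\rm taxi}}
\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of Phase Coexistence\\ for the Hard-Core Model on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The hard-core model gives an independent set $I$ of a graph the weight $\lambda^{|I|}$. Blanca, Chen, Galvin, Randall and Tetali proved that on $\Z^2$ it has more than one Gibbs measure whenever $\lambda>5.3506$. Their proof compares Peierls contours with a class of self-avoiding walks, and bounds the growth rate of these walks by a computer calculation involving more than $1.7$ million polygons.

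We give a short proof, valid for all $\lambda\geq 5.35$, that can be checked by hand. We choose the contour so that each of its convex corners forces a particle at a known site. The Peierls map may delete these particles without losing information. The resulting gain lets us replace the enumeration of self-avoiding walks by a $2\times2$ matrix.

\bigskip\noindent
2020 \textit{Mathematics subject classification:} 60C05, 82B20
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $\lambda>0$. The {\em hard-core measure} on $G$ with {\em activity} $\lambda$ selects an independent set $I$ with probability proportional to $\lambda^{|I|}$. One thinks of the vertices of $I$ as {\em occupied} by particles that are too large to sit on adjacent sites. For the infinite grid $\Z^2$ the model is specified through its conditional distributions.

\begin{definition} \label{def-Gibbs}
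The law of a random independent set $I$ of $\Z^2$ is a {\em Gibbs measure} with activity $\lambda$ if the following holds for each finite $\Lambda\subseteq\Z^2$. Given $I\setminus\Lambda$, the set $I\cap\Lambda$ almost surely has the hard-core distribution on the subgraph induced by the vertices of $\Lambda$ that have no neighbor in $I\setminus\Lambda$.
\end{definition}

If finite sets $\Lambda_n$ increase to $\Z^2$, then the hard-core measures on the subgraphs they induce have a weakly convergent subsequence, and its limit is a Gibbs measure (see \cite{Georgii}). There is {\em phase coexistence} when the Gibbs measure is not unique.

Series expansions \cite{BET} suggest that coexistence sets in at $\lambda\approx3.796$. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin \cite{SSSY} proved uniqueness for $\lambda<2.538$. In the other direction, Dobrushin \cite{Dob} proved coexistence for all large $\lambda$. Blanca, Galvin, Randall and Tetali \cite{BGRT} reached $\lambda>5.3646$, and Blanca, Chen, Galvin, Randall and Tetali \cite{BCGRT} reached $\lambda>5.3506$, which is the best bound we know of. (The recent results of Hadas and Peled \cite{HP} and Keevash \cite{Keevash} address the threshold on $\Z^d$ as $d\to\infty$.) The purpose of this note is to give a simpler proof of the theorem of \cite{BCGRT}. The constant comes out marginally smaller.

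\begin{theorem} \label{thm-main}
For every $\lambda\geq5.35$ there is more than one Gibbs measure for the hard-core model on $\Z^2$ with activity $\lambda$.
\end{theorem}

Like the proofs in \cite{Dob,BGRT,BCGRT}, ours is a Peierls argument. A region of odd particles in a sea of even ones is enclosed by an unoccupied contour. Shifting the enclosed particles by one unit makes room for new ones, and shows that a contour crossing $4b$ edges costs a factor $(1+\lambda)^{-b}$. In \cite{BGRT,BCGRT} this cost is set against the number of {\em taxi walks}, a family of self-avoiding walks with growth rate $\mut$, to give coexistence for $\lambda>\mut^4-1$. The elementary bound on $\mut$ in those papers yields only $\lambda>5.8542$. To reach $5.3506$, the authors of \cite{BCGRT} list $1{,}721{,}326$ taxi polygons by computer and apply the Goulden--Jackson cluster method to words of length $802$.

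We improve the cost of a contour instead of the count, by means of two observations. The first is that, if the contour is drawn tightly around the odd particles, then there is a particle just inside each of its convex corners. The contour tells us where these particles are, so we may delete any subset of them and still recover the original configuration. Each of them therefore lowers the weight of the contour by a factor $\lambda/(1+\lambda)$. The second is that, when the contour is drawn through the even vertices and cut wherever it does not turn left, the pieces are described by a transfer matrix with just two states.

The other ingredients are borrowed. The shift goes back to Dobrushin \cite{Dob}. Our way of using it, the filling of holes, and the identity (\ref{eq-4b}) below follow Borgs et al.\ \cite{BCFKTVV}, Galvin and Kahn \cite{GK} and Blanca et al.\ \cite{BCGRT}. The closure operation in Lemma \ref{lem-island} is the one used in Sapozhenko's container method \cite{Sap}. Vertices that meet many edges of a cutset, as our convex corners do, also receive special treatment in the high-dimensional work of Peled and Samotij \cite{PS}. To avoid short contours we use a form of Koteck\'y's idea, presented in \cite{BCGRT}, of comparing the two perfectly ordered states of a large box; earlier, \cite{BGRT} had used Randall's fault lines \cite{Randall} for this purpose.

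Section \ref{sec-islands} defines the regions that our contours enclose, and reduces Theorem \ref{thm-main} to two statements: a certain sum over these regions converges, and its convergence implies coexistence. The second is proved in Section \ref{sec-coexistence} and the first in Section \ref{sec-sum}, where we also recover the bound $\lambda>\mut^4-1$. Section \ref{sec-remarks} contains two remarks.

\section{Islands} \label{sec-islands}

A vertex of $\Z^2$ is {\em even} or {\em odd} according to the parity of the sum of its coordinates. The {\em tile} with center at an odd vertex $v$ is the closed square $\{z\in\R^2:\|z-v\|_1\leq1\}$. Its corners are the four neighbors of $v$. The tiles form a square tiling of the plane, tilted through $\pi/4$, with four tiles meeting at each even vertex. Every edge of $\Z^2$ joins the center of a tile to one of its corners. Put $e=(1,0)$ and let
$$
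D_n=\{z\in\R^2:\|z-e\|_1\leq 2n+1\},
$$
a square block of $(2n+1)^2$ tiles. Connectedness below refers to subsets of $\R^2$, so two tiles that share only a corner have a connected union. A tile is {\em outside} a union of tiles $P$ if it is not one of the tiles of $P$.

\begin{definition} \label{def-island}
An {\em island} is a finite union of tiles $P\supseteq D_0$ such that $P$ and $\R^2\setminus P$ are connected, and no tile outside $P$ has all four of its corners in $P$. A {\em tip} of $P$ is a tile of $P$ that has a corner belonging to no other tile of $P$.
\end{definition}

Let $t(P)$ be the number of tips of $P$, and let $b(P)$ be the number of even vertices in $P$ minus the number of odd vertices in $P$. Call an edge of $\Z^2$ an {\em exit} if exactly one of its ends is in $P$. All four neighbors of an odd vertex of $P$ are in $P$, so every exit leads from an even vertex of $P$ to the center of a tile outside $P$, and
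\begin{equation} \label{eq-4b}
\mbox{$P$ has exactly $4b(P)$ exits.}
\end{equation}
Throughout we write
$$
x=(1+\lambda)^{-1/4},\qquad p=\frac{\lambda}{1+\lambda}=1-x^4,
$$
and we define the {\em weight} of an island to be
$$
w(P)=x^{4b(P)}\,p^{\,t(P)}.
$$
The first factor is the usual Peierls weight, and the second is the gain from the corners. Theorem \ref{thm-main} is immediate from the next two results, in which the sums run over all islands.

\begin{theorem} \label{thm-sum}
If $\lambda\geq5.35$ then $\sum_P w(P)<\infty$.
\end{theorem}

\begin{theorem} \label{thm-criterion}
If $\lambda>0$ is such that $\sum_P w(P)<\infty$, then there is more than one Gibbs measure with activity $\lambda$.
\end{theorem}

\section{Proof of the coexistence criterion (Theorem \ref{thm-criterion})} \label{sec-coexistence}

Each island contains only finitely many of the blocks $D_m$, so we can fix $m\geq1$ with
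\begin{equation} \label{eq-tail}
\sum_{P\supseteq D_m}w(P)\leq p^4/2.
\end{equation}
Let $K$ be the set of odd vertices in $D_m$, and let $\mu_n$ be the hard-core measure on the subgraph induced by $D_n\cap\Z^2$. We will show that for all $n\geq m$,
\begin{equation} \label{eq-goal}
\mu_n(K\subseteq I)\leq\tfrac12\,\mu_n(K+e\subseteq I).
\end{equation}

This suffices. Both events depend on finitely many vertices, so (\ref{eq-goal}) also holds for a Gibbs measure $\mu$ obtained as a subsequential limit of the $\mu_n$. Moreover $\mu(K+e\subseteq I)>0$, by Definition \ref{def-Gibbs} with $\Lambda$ consisting of $K+e$ and its neighbors. So $\mu$ gives the two events different probabilities, and the translate of $\mu$ by $e$ is a second Gibbs measure.

\subsection{The island of an independent set}

Fix $n\geq m$, and let $\mathcal B$ be the family of independent sets $I$ with $K\subseteq I\subseteq D_n$. We write $\partial P$ for the boundary of $P$ in $\R^2$.

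\begin{lemma} \label{lem-island}
To each $I\in\mathcal B$ we can assign an island $P=P(I)$, with $D_m\subseteq P\subseteq D_n$, such that
\begin{enumerate}
\item[(a)] neither end of any exit of $P$ is in $I$, and
\item[(b)] the center of every tip of $P$ is in $I$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof}:
Call an even vertex {\em blocked} if it has a neighbor in $I$, and consider the union of all tiles whose four corners are blocked. This union contains $D_m$, because $K\subseteq I$. It lies in $D_n$, because $D_n$ is convex and contains every blocked vertex. Let $X$ be its component containing $D_m$, and let $P$ be $X$ together with the bounded components of $\R^2\setminus X$. Then $P$ is a connected union of tiles with connected complement, $D_m\subseteq P\subseteq D_n$, and $\partial P\subseteq X$. In particular every vertex on $\partial P$ is blocked, and so is not in $I$.

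Let $Q$ be a tile outside $P$ that meets $P$. It meets $P$ only in points of $\partial P\subseteq X$. Hence $Q$ has an unblocked corner, since otherwise it would be part of $X$. This corner is not on $\partial P$, and so is not in $P$. Thus $P$ is an island. The unblocked corner also shows that the center of $Q$ is not in $I$. Since every exit joins a vertex on $\partial P$ to the center of such a tile $Q$, we have (a).

For (b), let $u$ be a corner of a tip that belongs to no other tile of $P$. Then $u\in\partial P$, so $u$ has a neighbor in $I$. Three of the edges at $u$ are exits, so by (a) this neighbor is the center of the tip.
\qed

\subsection{The Peierls map}

Summing the following bound over $P$ and using (\ref{eq-tail}) gives (\ref{eq-goal}), and so proves Theorem \ref{thm-criterion}.

\begin{lemma} \label{lem-shift}
For every island $P$ with $D_m\subseteq P\subseteq D_n$,
$$
\mu_n\bigl(I\in\mathcal B,\ P(I)=P\bigr)\leq p^{-4}\,w(P)\,\mu_n(K+e\subseteq I).
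$$
\end{lemma}

\noindent {\bf Proof}:
Put $W=P\cap\Z^2$ and $B=\{u\in W:u-e\notin W\}$. Translation by $e$ maps the odd vertices of $W$ injectively to even vertices of $W$, and $B$ is the set of even vertices of $W$ that are missed. So $|B|=b(P)$. Let $F$ be the set of centers of tips of $P$ that are not in $K$. Among the tiles of $D_m$ only the four corner tiles can be tips, so $|F|\geq t(P)-4$.

For $I\in\mathcal B$ with $P(I)=P$, define
$$
I^*=(I\setminus W)\ \cup\ \bigl((I\cap W)+e\bigr)\ \cup\ B.
$$
We claim that the three parts are disjoint and that $I^*$ is an independent subset of $D_n$. Each part is independent on its own. By Lemma \ref{lem-island}(a), all neighbors of $I\cap W$ lie in $W$, and no neighbor of $I\setminus W$ does. So the last two parts lie in $W$, and are neither met by nor adjacent to the first. If $u\in B$ were equal or adjacent to $v+e$ with $v\in I\cap W$, then $u-e$ would be equal or adjacent to $v$. It would then lie in $W$, contrary to the definition of $B$. This proves the claim, and shows that $|I^*|=|I|+b(P)$.

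By Lemma \ref{lem-island}(b), $I^*$ contains the set $T=B\cup(F+e)$. This set has $b(P)+|F|$ elements, is disjoint from $K+e$, and does not depend on $I$. For each $C\subseteq T$, then, $I^*\setminus C$ is an independent set containing $K+e$. From $I^*\setminus C$ we can recover $C$ and $I^*$ by adding back $T$, and we can then recover $I$ by removing $B$ and undoing the shift inside $W$. So the sets $I^*\setminus C$ are distinct for distinct pairs $(I,C)$. Finally,
$$
\sum_{C\subseteq T}\lambda^{|I^*\setminus C|}
=\lambda^{|I|+b(P)}\left(1+\frac1\lambda\right)^{b(P)+|F|}
=\lambda^{|I|}(1+\lambda)^{b(P)}p^{-|F|}
\geq\frac{p^4}{w(P)}\,\lambda^{|I|}.
$$
Summing over $I$ and dividing by the normalizing constant of $\mu_n$ gives the lemma.
\qed

\section{The total weight of islands (Theorem \ref{thm-sum})} \label{sec-sum}

We use the standard fact that the boundary of a face of a finite connected plane graph is traced by a single closed walk, which passes once through each angle of the face. The sides of the tiles of an island $P$ form a connected plane graph with unbounded face $\R^2\setminus P$. The {\em contour} of $P$ is the boundary walk of this face, directed so that $P$ is on its left. It uses each side in $\partial P$ exactly once, and it determines $P$. It may visit a vertex twice: where $P$ contains just two opposite tiles at a vertex, the contour turns right on both visits.

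At each visit to a vertex the contour turns left ($\sL$), goes straight ($\sS$) or turns right ($\sR$). The angle on its right is then filled by three, two or one tiles outside $P$, and so contains three, two or one exits. If $n_\sL$, $n_\sS$ and $n_\sR$ count the moves of each kind, then (\ref{eq-4b}) gives
\begin{equation} \label{eq-moves}
4b(P)=3n_\sL+2n_\sS+n_\sR.
\end{equation}

\subsection{A transfer matrix with two states} \label{subsec-matrix}

We may ignore the one-tile island $D_0$, which is the only one whose contour always turns left. Cut the contour at every $\sS$ and every $\sR$, and call the pieces {\em arcs}. An arc has {\em type} $(\alpha,j,\beta)$ if it begins at a move $\alpha\in\{\sS,\sR\}$, makes $j\geq0$ left turns, and ends at a move $\beta\in\{\sS,\sR\}$. Such an arc consists of $j+1$ consecutive sides of one tile of $P$, and this tile is a tip if $j\geq1$.

Call an arc {\em marked} if $j\geq1$ and its type is not $(\sR,1,\sR)$. (To see the reason for the exception, take three tiles in a line, joined corner to corner. The middle one is a single tip that carries two arcs of type $(\sR,1,\sR)$.)

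\begin{lemma} \label{lem-arcs}\
\begin{enumerate}
\item[(a)] An arc of type $(\sR,j,\sR)$ has $j\in\{1,2,3\}$. Every other arc has $j\in\{0,1,2\}$.
\item[(b)] There are at most $t(P)$ marked arcs.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof}:
If an arc begins or ends at an $\sS$, then its tile shares a side with another tile of $P$, and so has at most three sides on the contour. In particular $j\leq2$. For an arc of type $(\sR,j,\sR)$ we have $j\leq3$, since no side is repeated. Also $j\neq0$, since two successive right turns would run along three sides of a tile outside $P$, putting all four of its corners in $P$. This proves (a).

Suppose that two arcs with $j\geq1$ lie on the same tile. Each uses at least two sides, so each uses exactly two, and all four sides are on the contour. By the first sentence of the proof, both have type $(\sR,1,\sR)$. So distinct marked arcs lie on distinct tips, which proves (b).
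\qed

\medskip

\noindent {\bf Proof of Theorem \ref{thm-sum}}:
Give an arc of type $(\alpha,j,\beta)$ the weight $x^{3j+2}$ if $\beta=\sS$ and $x^{3j+1}$ if $\beta=\sR$, with an extra factor $p$ if it is marked. By (\ref{eq-moves}) and Lemma \ref{lem-arcs}(b), $w(P)$ is at most the product of the weights of its arcs.

Let $M_{\alpha\beta}$ be the total weight of the types $(\alpha,j,\beta)$ allowed by Lemma \ref{lem-arcs}(a), and put $A=1+p(x^3+x^6)$. Then $M_{\sS\sS}=M_{\sR\sS}=x^2A$, $M_{\sS\sR}=xA$ and $M_{\sR\sR}=x^4+px^7+px^{10}=x^4A$. That is,
\begin{equation} \label{eq-M}
M=A\begin{pmatrix}x^2&x\\ x^2&x^4\end{pmatrix}.
\end{equation}

A contour with $k$ arcs is determined by the first directed side of one of its arcs, together with the sequence of types read from there. It has at most $4k$ sides and surrounds $e$, so there are $O(k^2)$ choices for that first side. Each arc begins at the move where the previous one ends, so
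$$
\sum_{P\neq D_0}w(P)\leq\sum_{k\geq1}O(k^2)\operatorname{tr}(M^k).
$$
It remains to check that the spectral radius of $M$ is less than $1$.

For $\lambda\geq5.35$ we have $x^4<0.1575<0.63^4$. Both $x^3-x^7$ and $1+x^3$ increase on $[0,0.63]$, and hence so does $A=1+(x^3-x^7)(1+x^3)$. Thus every entry of $M$ is increasing on this interval, and it is enough to take $x=0.63$. Then $x^2=0.3969$, $x^4<0.15753$ and
$$
A<1+0.8425\cdot0.3126<1.2634.
$$
Moreover, entry by entry,
$$
\begin{pmatrix}0.3969&0.63\\ 0.3969&0.15753\end{pmatrix}
\begin{pmatrix}1.597\\ 1\end{pmatrix}
=\begin{pmatrix}1.2638493\\ 0.7913793\end{pmatrix}
\leq0.7914\begin{pmatrix}1.597\\ 1\end{pmatrix}.
$$
So the spectral radius of $M$ is at most $1.2634\cdot0.7914<0.9999$.
\qed

\medskip

This completes the proof of Theorem \ref{thm-main}.

\subsection{Recovering the taxi walk bound} \label{subsec-taxi}

The result of \cite{BCGRT} is also stated there in terms of $\mut$. That form is not needed for Theorem \ref{thm-main}, but it too follows from Theorem \ref{thm-criterion}, by the correspondence between contours and taxi walks found in \cite{BGRT,BCGRT}. We include the derivation.

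The {\em Manhattan lattice} is the square grid with each line directed, adjacent parallel lines having opposite directions. Its symmetries act transitively on its vertices. A {\em taxi walk} is a directed self-avoiding walk in this lattice that never turns at two successive vertices. Let $c_\ell$ be the number of taxi walks with $\ell$ steps from a given vertex. This sequence is submultiplicative, so $\mut=\lim c_\ell^{1/\ell}$ exists.

\begin{theorem} \label{thm-taxi}
If $\lambda>\mut^4-1$ then $\sum_Pw(P)<\infty$, and so there is more than one Gibbs measure with activity $\lambda$.
\end{theorem}

\noindent {\bf Proof}:
Join the midpoints of two edges of $\Z^2$ whenever the edges are perpendicular and share an end, which we call the {\em pivot} of this step. Direct the step counterclockwise about an even pivot and clockwise about an odd one. The result is a tilted copy of the Manhattan lattice, in which two successive steps form a turn exactly when they have the same pivot.

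List the exits of an island $P$ in the order in which its contour passes them. During one visit to an even vertex they follow one another counterclockwise about that vertex. The last exit of one visit and the first of the next both end at the center of the tile to the right of the intervening side, and follow one another clockwise about that center. So the midpoints of the exits form a directed self-avoiding cycle of length $4b(P)$.

If this cycle turned twice in succession, then three successive steps would have the same pivot, and all four edges at that pivot would be exits. This is impossible at an even pivot, which is a corner of a tile of $P$. It is impossible at an odd pivot by Definition \ref{def-island}. Deleting one step of the cycle therefore leaves a taxi walk. This walk starts within distance $O(b(P))$ of $e$, and it determines the exits and hence $P$. Since $p<1$,
$$
\sum_Pw(P)\leq\sum_{b\geq1}O(b^2)\,c_{4b-1}\,(1+\lambda)^{-b},
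$$
which is finite when $1+\lambda>\mut^4$.
\qed

\section{Concluding remarks} \label{sec-remarks}

\begin{itemize}

\item If we drop the factors $p$ and the upper limits on $j$ in Section \ref{subsec-matrix}, we get the matrix (\ref{eq-M}) with $A=1/(1-x^3)$. Its spectral radius equals $1$ when $x+x^2=1$, that is, at $\lambda=(5+3\sqrt5)/2\approx5.854$. This is the bound obtained in \cite{BCGRT} without a computer. The whole improvement to $5.35$ thus comes from replacing $1+x^3+x^6+x^9+\cdots$ by $1+px^3+px^6$.

\item The matrix $M$ ignores all intersections between distant parts of a contour, so we expect $\sum_Pw(P)$ to converge for somewhat smaller $\lambda$. It is shown in \cite{BCGRT} that $\mut^4-1>4.8771$, which limits what can be deduced from Theorem \ref{thm-taxi}. That estimate concerns unweighted walks, and gives no such limit for Theorem \ref{thm-criterion}. We have not determined how far the weighted criterion reaches.

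\end{itemize}

\end{document}
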